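\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\I}{{\mathfrak I}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\score}{\operatorname{sc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Quenched large deviations on nonamenable Cayley graphs]
{Quenched large deviations for random walks on percolation clusters of nonamenable Cayley graphs}
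\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10, 60K37, 60K35, 60B15}
\keywords{Random walk, percolation clusters, nonamenable groups, large deviations}
\maketitle

\begin{quote}{\small {\bf Abstract:}
We establish a {\it quenched} large deviation principle (LDP) for simple random walk on an infinite percolation cluster of an arbitrary nonamenable Cayley graph, throughout the supercritical phase. It concerns the {\it pair empirical measure} of the environment seen from the walker, and it also covers uniformly elliptic walks in i.i.d.\ environments. The rate function is given by the same entropy formula as on $\Z^d$, although the sub-linear growth of {\it correctors}, on which the Euclidean proofs rest, is false here. When the group has a non-elementary action on a Gromov hyperbolic space, we also obtain a quenched LDP for the distance travelled by the walk.}
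\end{quote}

\section{Introduction and main results}

\subsection{The model.}

Simple random walk on an infinite percolation cluster of a nonamenable Cayley graph is transient and has positive speed, by a theorem of Benjamini, Lyons and Schramm (\cite{BLS99}). We study its exponentially unlikely behavior in a fixed, typical configuration. On $\Z^d$ this problem has been solved both for the position of the walk ({\it level 1}) and for the empirical measure of the environment seen from it ({\it level 2}). On nonamenable graphs, as far as we know, large deviation principles in a random environment have been available only for trees and only at level 1, see Section \ref{sec:lit}. The goal of this article is to solve the level 2 problem on all nonamenable Cayley graphs, and the level 1 problem on a class which contains all non-elementary hyperbolic groups.

Let $\Gamma$ be a nonamenable group with identity $o$ and with a finite symmetric generating set $S\not\ni o$, and put $d=|S|$. Its Cayley graph has edge set $\mathbb B=\{\{x,xs\}\colon x\in\Gamma,\, s\in S\}$. We write $\dist$ for the graph metric and $B_r$ for the ball of radius $r$ around $o$. Fix $p\in(p_c,1]$, where $p_c<1$ is the critical probability for bond percolation, and fix a probability measure on a compact metric space $A$. An {\it environment} is an element of
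$$
\Omega=\{0,1\}^{\mathbb B}\times A^\Gamma.
$$
Under the product measure $\P$ each edge is {\it open} with probability $p$, and each vertex carries a {\it mark} with the given law. The shifts $(\tau_x\omega)_y=\omega_{xy}$, where $y$ is an edge or a vertex, preserve $\P$. Let $\mathcal C$ be the open cluster of $o$, and put
$$
\Omega_0=\{|\mathcal C|=\infty\},\qquad \P_0=\P(\,\cdot\,|\,\Omega_0).
$$
The number of infinite clusters may be one or infinity.

Let $\pi\colon\Omega\times S\to[0,1]$ be continuous and depend on finitely many coordinates. We assume that $\pi(\omega,s)>0$ exactly when $\{o,s\}$ is open, and that $\sum_s\pi(\omega,s)=1$ unless $o$ is isolated. By compactness, $\pi$ is bounded away from zero on open edges. For $\omega\in\Omega_0$ let $P^\omega$ be the law of the Markov chain with $X_0=o$ and
$$
P^\omega\big(X_{n+1}=xs\,\big|\,X_n=x\big)=\pi(\tau_x\omega,s).
$$
There are two main examples. If $\pi(\omega,\cdot)$ is uniform on the open edges at $o$, we get {\it simple random walk on the percolation cluster}. If $p=1$ and the mark at $x$ is the vector of transition probabilities at $x$, we get the general {\it uniformly elliptic walk in an i.i.d.\ environment} on the Cayley graph.

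\subsection{Main results: Quenched large deviations at levels 2 and 1.}

The set $\Xcal=\{(\omega,s)\in\Omega_0\times S\colon \{o,s\}\mbox{ is open}\}$ is compact. So is the space $\Mcal_1(\Xcal)$ of probability measures on it, with the weak topology. The {\it pair empirical measure} is
$$
\mathcal L_n=\frac1n\sum_{k=0}^{n-1}\delta_{(\tau_{X_k}\omega,\;X_k^{-1}X_{k+1})}\in\Mcal_1(\Xcal).
$$
For $\mu\in\Mcal_1(\Xcal)$ let $(\mu)_1$ and $(\mu)_2$ be the laws of $\omega$ and of $\tau_s\omega$ under $\mu$, and let $\mu(s|\omega)$ be the conditional law of $s$. Put $\Mcal_1^\star=\{\mu\colon(\mu)_1=(\mu)_2\ll\P_0\}$ and
$$
\I(\mu)=\begin{cases}\displaystyle\int\log\frac{\mu(s|\omega)}{\pi(\omega,s)}\,\d\mu&\mbox{if }\mu\in\Mcal_1^\star,\\[2mm] \infty&\mbox{otherwise.}\end{cases}
$$
For $f\in C(\Xcal)$ and $\mu\in\Mcal_1(\Xcal)$ we define the Legendre transforms
$$
\overline H(f)=\sup_{\nu\in\Mcal_1^\star}\big\{\langle f,\nu\rangle-\I(\nu)\big\},\qquad
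\I^{\star\star}(\mu)=\sup_{f\in C(\Xcal)}\big\{\langle f,\mu\rangle-\overline H(f)\big\}.
$$

\begin{theorem}[Quenched LDP for the environment]\label{thm2}
For $\P_0$-almost every $\omega$, the laws of $\mathcal L_n$ under $P^\omega$ satisfy an LDP in $\Mcal_1(\Xcal)$ with the convex rate function $\I^{\star\star}$. That is, for all open sets $\mathcal U$ and all closed sets $\mathcal K$,
$$
\liminf_{n\to\infty}\frac1n\log P^\omega(\mathcal L_n\in\mathcal U)\geq-\inf_{\mathcal U}\I^{\star\star},\qquad
\limsup_{n\to\infty}\frac1n\log P^\omega(\mathcal L_n\in\mathcal K)\leq-\inf_{\mathcal K}\I^{\star\star}.
$$
\end{theorem}

The upper bound comes from a formula for the quenched free energy. For $g\colon\Omega_0\to\R$ and $(\omega,s)\in\Xcal$ write $\nabla g(\omega,s)=g(\tau_s\omega)-g(\omega)$. Let $\mathcal G$ be the class of measurable $g$ for which $\nabla g$ is essentially bounded. We call its elements {\it correctors}.

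\begin{theorem}[Quenched free energy]\label{thmmgf}
For every $f\in C(\Xcal)$ and $\P_0$-almost every $\omega$,
$$
\lim_{n\to\infty}\frac1n\log E^\omega\big[\e^{n\langle f,\mathcal L_n\rangle}\big]=\overline H(f)
=\min_{g\in\mathcal G}\ \operatorname*{ess\,sup}_{\P_0}\ \log\sum_{s\ {\rm open}}\pi(\cdot,s)\,\e^{f(\cdot,s)+\nabla g(\cdot,s)}.
$$
\end{theorem}

To measure how far the walk has gone, consider a function $D\colon\Gamma\to\R$ for which there are a finite set $F\subset\Gamma$ and a constant $C$ with
\begin{equation}\label{align}
D(xy)\leq D(x)+D(y)\leq C+\max_{z\in F}D(xzy)\qquad\mbox{for all }x,y\in\Gamma.
\end{equation}
Suppose that $\Gamma$ acts by isometries on a geodesic Gromov hyperbolic space $(\mathbb X,\d_{\mathbb X})$, with two independent loxodromic elements, and let $z_0\in\mathbb X$. Then $D(x)=\d_{\mathbb X}(z_0,xz_0)$ satisfies \eqref{align}. Indeed, by \cite{BMSS23} the group contains a {\it Schottky set}. This is a finite set $F$ such that, for any $u,v\in\mathbb X$, the Gromov product $(u,zv)_{z_0}$ is bounded by a fixed constant for at least two thirds of the $z\in F$; take $u=x^{-1}z_0$ and $v=yz_0$. In particular, the word length on a non-elementary hyperbolic group satisfies \eqref{align}.

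\begin{theorem}[Quenched LDP for the distance]\label{thm1}
Assume \eqref{align}. There is a deterministic, convex, lower semicontinuous function $J\colon\R\to[0,\infty]$, infinite outside a bounded interval, such that for $\P_0$-almost every $\omega$ the laws of $D(X_n)/n$ under $P^\omega$ satisfy an LDP with rate function $J$.
\end{theorem}

In general $D(X_n)/n$ is not a function of $\mathcal L_n$, so Theorem \ref{thm1} needs its own proof. By Varadhan's lemma, $J$ is the Legendre transform of $\theta\mapsto\lim\frac1n\log E^\omega[\e^{\theta D(X_n)}]$. We do not claim an entropy formula for it.

\begin{remark}\label{remlinear}
On $\Z^d$ one passes from a corrector to the upper bound by showing that it grows sub-linearly, and for uniformly elliptic walks ergodicity of the environment suffices. Both statements fail on every nonamenable group. Take $p=1$ and i.i.d.\ marks $R_y\in\{0,1,\dots,\infty\}$ with $\P(R_y\geq k)=(2d)^{-k}$. Then $g=\sup_y\{R_y-\dist(o,y)\}$ is finite and $|\nabla g|\leq1$. Since balls grow exponentially, $\max_{x\in B_n}g(\tau_x\omega)\geq cn$ for some $c>0$ and all large $n$.

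Now use the increments of $g$ as new marks. They form an ergodic field, and they determine $g$ because $\min_xg(\tau_x\omega)=0$. For $\pi\equiv1/d$ and $f=\theta\nabla g$ we have $\overline H(f)=0$ by \eqref{gradzero} below. The lower limit of the free energy is at least $\theta c-\log d$, which is positive for large $\theta$. So independence cannot be replaced by ergodicity in Theorem \ref{thmmgf}.
\end{remark}

\subsection{Literature review.}\label{sec:lit}

On the lattice, quenched LDPs for the velocity were proved by Greven and den Hollander (\cite{GdH94}) in one dimension. Zerner (\cite{Z98}) and Varadhan (\cite{V03}) treated higher dimensions by means of the sub-additive ergodic theorem. Kosygina, Rezakhanlou and Varadhan (\cite{KRV06}) found a different route. They took the lower bound from invariant measures for the environment process and the upper bound from a corrector produced by convex duality. Rosenbluth (\cite{R06}), Yilmaz (\cite{Y09}), and Rassoul-Agha and Sepp\"al\"ainen (\cite{RS11}) developed this method for elliptic walks on $\Z^d$ at levels 1, 2 and 3 respectively. For percolation clusters in $\Z^d$, level 1 is due to Kubota (\cite{Ku12}) and Mourrat (\cite{Mo12}). The counterpart of Theorem \ref{thm2} is due to Berger and Mukherjee (\cite{BM15}), with an extension to correlated models in \cite{BMO18}. Sections \ref{sec:lb} and \ref{sec:corr} below adapt the lower bound and the duality step of \cite{KRV06,Y09,BM15}. The observation that reversing open edges makes the dual gradient bounded, in spite of the lack of ellipticity, is taken from \cite{BM15}.

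For trees, Dembo, Gantert, Peres and Zeitouni (\cite{DGPZ02}) proved an LDP for the speed of biased walks on Galton--Watson trees. A\"id\'ekon (\cite{A10}) treated random environments on such trees. Both use the independence of disjoint subtrees. For homogeneous walks on groups acting on hyperbolic spaces, the LDP for the distance is a theorem of Boulanger, Mathieu, Sert and Sisto (\cite{BMSS23}); see also Corso (\cite{C26}). Theorem \ref{thm1} is a quenched counterpart of their result, and we use their device of inserting a Schottky element between two paths. For clusters in nonamenable graphs, the results we are aware of concern typical behavior. They include the positivity of the speed (\cite{BLS99}), the work of Sakamoto (\cite{Sa26}) on continuity of drift and entropy in the hyperbolic case, and Hutchcroft's theorem (\cite{H22}) that the quenched and annealed growth rates of a cluster agree.

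\subsection{Outline.}

Convex duality gives a corrector $g$, which bounds the free energy up to the boundary term $g(\omega)-g(\tau_{X_n}\omega)$. By Remark \ref{remlinear} this term may be of order $n$. We must therefore rule out that the walk gains by heading for ever rarer places where $g$ is very negative. Suppose that it does gain. We string together many profitable paths which use disjoint parts of the environment. A second moment estimate shows that both ends of such a string are typical, up to an arbitrarily small exponential cost. We then attach both ends, by short open paths, to points where $g$ is bounded. This removes the boundary term and gives a contradiction.

Several ingredients are adapted from elsewhere. Averaging over the starting point to spread out influences goes back to Benjamini, Kalai and Schramm (\cite{BKS03}). Combining mass transport with the spectral radius is in the spirit of Schramm's lemma (see \cite{Ko11}). Our second moment estimate is a version of the tree graph inequality of Aizenman and Newman (\cite{AN84}). The resampling is a form of sprinkling (\cite{ACCFR83}), and the iteration in Section \ref{sec:dist} follows de Bruijn and Erd\H os (\cite{dBE52}).

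Section \ref{sec:input} collects the results we quote. Section \ref{sec:lb} proves the lower bound, Section \ref{sec:corr} constructs the corrector, and Section \ref{sec:concat} develops the tools for joining paths. Theorems \ref{thm2} and \ref{thmmgf} are proved in Section \ref{sec:ub}, and Theorem \ref{thm1} in Section \ref{sec:dist}.

\section{Input from percolation theory and from product measures}\label{sec:input}

\subsection{Mass transport and the spectral gap.}

A kernel $K=K_\omega(x,y)\geq0$ is {\it equivariant} if $K_\omega(zx,zy)=K_{\tau_z\omega}(x,y)$. The invariance of $\P$ gives the {\it mass transport principle} $\E\sum_yK(o,y)=\E\sum_xK(x,o)$. This and the next lemma remain valid when further invariant randomness is added to $\omega$.

\begin{lemma}\label{lemmtp}
Let $K$ and $H$ be equivariant kernels, and let $K$ have norm at most $a$ on $\ell^2(\Gamma)$ almost surely. Then $\E\sum_y(KH)(o,y)^2\leq a^2\,\E\sum_yH(o,y)^2$.
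\end{lemma}
\begin{proof}
By mass transport the left side equals $\E\|KH(\cdot,o)\|_2^2\leq a^2\,\E\|H(\cdot,o)\|_2^2$. Apply mass transport once more.
\end{proof}

Let $\mathsf p$ be the kernel of the walk on $\Gamma$ whose steps are uniform on $S\cup\{o\}$. By Kesten's theorem (\cite{K59}) its norm $\rho$ on $\ell^2(\Gamma)$ is less than $1$, and so $\mathsf p^r(x,y)\leq\|\mathsf p^r(x,\cdot)\|_2\leq\rho^r$. Put $\mathsf P\phi(\omega)=\sum_x\mathsf p(o,x)\phi(\tau_x\omega)$. For the Bernoulli shift $[0,1]^\Gamma$, the corresponding operator has norm at most $\rho$ on mean zero functions (see \cite[Section 2]{LN11}). Our environment is a factor of that shift. Hence
\begin{equation}\label{gap}
\|\mathsf P^r\phi-\E\phi\|_{L^2(\P)}\leq\rho^r\|\phi\|_{L^2(\P)}.
\end{equation}

\subsection{Infinite clusters.}

Let $\m$ be the product of $\P_0$ and counting measure on $S$, restricted to $\Xcal$. It is invariant under the {\it reversal} $(\omega,s)\mapsto(\tau_s\omega,s^{-1})$. The indistinguishability theorem of Lyons and Schramm, which allows for marks (\cite[Section 3]{LS99}; see also \cite[Proposition 5]{GL09}), says that
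\begin{equation}\label{erg}
\nabla u=0\quad\m\mbox{-a.e.}\qquad\Longrightarrow\qquad u\mbox{ is }\P_0\mbox{-a.s. constant.}
\end{equation}

\begin{lemma}\label{lemkernel}
There are $\rho_1\in(0,1)$, a function $\psi\colon\Omega\to[0,1]$ which vanishes off $\Omega_0$ and has mean $\bar\psi>0$, and symmetric equivariant kernels $k_t$, $t\geq1$, with the following properties. The norm of $k_t$ on $\ell^2(\Gamma)$ is at most $\rho_1^t$, and $\sum_yk_t(x,y)=\psi(\tau_x\omega)$. Moreover, $k_t(x,y)=0$ unless $x$ and $y$ are joined by an open path with at most $t$ steps.
\end{lemma}
\begin{proof}
By \cite[Section 3]{BLS99} there is an invariant coupling of $\omega$ with a nonempty open subgraph $\zeta$ whose Cheeger constant is positive. Replace $\zeta$ by the empty graph when this constant is less than $\iota$, where $\iota>0$ is so small that $\zeta$ is still nonempty with positive probability. Consider the walk on $\zeta$ which crosses each incident edge of $\zeta$ with probability $1/(2d)$ and otherwise stays put. Its kernel is symmetric, and by Cheeger's inequality it has norm at most some $\rho_1(\iota,d)<1$. Extend its $t$-step kernel by zero to $\Gamma\times\Gamma$, and let $k_t$ be the conditional expectation given $\omega$. Put $\psi=\P(o\in\zeta\,|\,\omega)$.
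\end{proof}

By the Cauchy--Schwarz inequality, at least $\psi(\tau_x\omega)^2\rho_1^{-2t}$ vertices lie within $t$ open steps of $x$. By \eqref{erg}, $\P_0$-almost surely some $x\in\mathcal C$ has $\psi(\tau_x\omega)>0$. Consequently, $\P_0$-almost surely the event
\begin{equation}\label{growth}
\mathcal F_N=\Omega_0\cap\big\{\mbox{at least $\e^{N^{1/3}}$ vertices lie within $\sqrt N$ open steps of $o$}\big\}
\end{equation}
occurs for all large $N$.

We also need a theorem of Chifan and Ioana (\cite[Theorem 1]{CI10}). Let $\mathcal R$ be a subrelation of the orbit relation of the Bernoulli shift $[0,1]^\Gamma$. Then the space splits into countably many $\mathcal R$-invariant sets such that $\mathcal R$ is hyperfinite on the first and {\it strongly ergodic} on each of the others. Strong ergodicity means that every uniformly bounded, asymptotically invariant sequence of functions is asymptotically constant in probability. See \cite{Ma15} for its role in percolation, and \cite{Sc81} for its classical link with the closedness of coboundaries.

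\begin{lemma}\label{lemclosed}
If $g_j\colon\Omega_0\to\R$ are measurable and $\nabla g_j\to G$ in $\m$-measure, then $G=\nabla g$ for some measurable $g$.
\end{lemma}
\begin{proof}
Realize $\omega$ as a factor of $[0,1]^\Gamma$, and let $\mathcal R$ be generated by the shifts along open edges. Suppose that $\mathcal R$ were hyperfinite over $\Omega_0$. Then there would be increasing invariant partitions of the infinite clusters into finite cells, such that the cell $T_j$ of $o$ exhausts $\mathcal C$. Put $T_j=\{o\}$ off $\Omega_0$. Mass transport gives
$$
\E\sum_{y\in T_j}k_t(o,y)=\E\Big[|T_j|^{-1}\sum_{x,y\in T_j}k_t(x,y)\Big]\leq\rho_1^t.
$$
Thus $\bar\psi\leq\rho_1^t$ for all $t$, which is false. Hence $\mathcal R$ is strongly ergodic on some invariant set of positive measure lying over $\Omega_0$. The conditional probability of this set given $\omega$ is constant on $\Omega_0$ by \eqref{erg}. So, conditionally on this set, $\omega$ has law $\P_0$.

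Now let $\nabla u_j\to0$ in measure. Strong ergodicity gives $|\E_0\,\e^{{\rm i}\theta u_j}|\to1$ for every real $\theta$. The difference of two independent copies of $u_j$ then tends to zero in probability, and so does $u_j$ minus its median. We apply this to the differences $g_j-g_l$ with $j,l\to\infty$. It yields a subsequence and constants $c_j$ such that $\P_0(|g_{j+1}-g_j-c_j|>2^{-j})\leq2^{-j}$. The functions $g_j-\sum_{i<j}c_i$ converge almost surely, and their limit $g$ has gradient $G$.
\end{proof}

\subsection{Two inequalities.}

Let $\mathcal E$ and $\mathcal E'$ be events in a product probability space. Suppose that for every $\omega\in\mathcal E$ there are weights $w_i\geq0$ with $\sum_iw_i^2\leq1$ such that $\sum_iw_i\1\{\omega_i\neq\omega_i'\}\geq t$ for all $\omega'\in\mathcal E'$. Talagrand's inequality (\cite[Theorem 4.1.1]{T95}) then gives
\begin{equation}\label{talagrand}
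\P(\mathcal E)\,\P(\mathcal E')\leq\e^{-t^2/4}.
\end{equation}
Reimer's inequality (\cite{Re00}) concerns arbitrary events in a finite product space. The probability that they all occur, with pairwise disjoint sets of coordinates as witnesses, is at most the product of their probabilities.

\section{Ergodicity and the lower bound}\label{sec:lb}

Let $\mathcal N$ be the space of all $u\in L^1(\m)$ such that $\int u\,\nabla h\,\d\m=0$ for every bounded measurable $h$. It contains every integrable function which is symmetric under reversal. For $q\in L^1(\m)$ with $q\geq0$ put $\bar q(\omega)=\sum_sq(\omega,s)$. The elements of $\Mcal_1^\star$ are exactly the probability measures $q\,\d\m$ with $q\in\mathcal N$, and
$$
\I(q\,\d\m)=\int q\log\frac{q}{\bar q\,\pi}\,\d\m.
$$
So $\I$ is bounded on $\Mcal_1^\star$, and it is convex by the log-sum inequality. Therefore $\I^{\star\star}$ is its lower semicontinuous envelope, and the two functions have the same infimum over any open set.

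\begin{lemma}\label{lemlb}
The lower bound of Theorem \ref{thm2} holds. Moreover, $\P_0$-almost surely, $\liminf_n\frac1n\log E^\omega[\e^{n\langle f,\mathcal L_n\rangle}]\geq\overline H(f)$ for all $f\in C(\Xcal)$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be open and let $\mu=q\,\d\m\in\mathcal U\cap\Mcal_1^\star$. Mixing $\mu$ with a small multiple of $\m$ keeps it in $\mathcal U$ and, by convexity, raises $\I$ by an arbitrarily small amount. So we may assume $q>0$.

Let $\widetilde P^\omega$ be the law of the walk with transition function $\tilde\pi=q/\bar q$. The measure $\bar q\,\d\P_0$ is equivalent to $\P_0$ and is stationary for the environment chain of this walk. An invariant set of that chain is invariant under the shifts along all open edges, so the chain is ergodic by \eqref{erg}. By Birkhoff's theorem, for $\P_0$-almost every $\omega$ and every $\eps>0$, the event
$$
\big\{\mathcal L_n\in\mathcal U,\ \langle\log(\tilde\pi/\pi),\mathcal L_n\rangle\leq\I(\mu)+\eps\big\}
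$$
has $\widetilde P^\omega$-probability tending to one. On this event the density of $P^\omega$ with respect to $\widetilde P^\omega$, up to time $n$, is at least $\e^{-n(\I(\mu)+\eps)}$. This proves the bound for $\mathcal U$. A countable base of the topology gives a single null set for all $\mathcal U$. The second claim is the lower half of Varadhan's lemma (\cite[Lemma 4.3.4]{DZ98}).
\end{proof}

\section{The class $\mathcal G$ of correctors: Variational analysis}\label{sec:corr}

\begin{prop}\label{propcorr}
Let $V$ be bounded and measurable on $\Xcal$. For $q\in L^1(\m)$ with $q\geq0$ put $\Phi(q)=\int q\,\{V-\log(q/\bar q)\}\,\d\m$. If $\Phi(q)\leq0$ whenever $q\in\mathcal N$, then there is $g\in\mathcal G$ with
\begin{equation}\label{super}
\sum_{s\ {\rm open}}\e^{V(\omega,s)+\nabla g(\omega,s)}\leq1\qquad\P_0\mbox{-almost surely.}
\end{equation}
\end{prop}
\begin{proof}
The functional $\Phi$ is positively homogeneous and superadditive, and $\Phi(q)\geq-\|V\|_\infty\|q\|_1$. For $u\in L^1(\m)$ define
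$$
\Theta(u)=\inf\{-\Phi(q)\colon q\geq0,\ q-u\in\mathcal N\}.
$$
The sum of $u^+$ and the reversal of $u^-$ is an admissible $q$, so $\Theta(u)\leq\|V\|_\infty\|u\|_1$. If $q$ and $q'$ are admissible for $u$ and $-u$, then $q+q'\in\mathcal N$ and $\Phi(q)+\Phi(q')\leq\Phi(q+q')\leq0$. Hence $\Theta$ is finite and sublinear. By the Hahn--Banach theorem there is $G\in L^\infty(\m)$ with $\int Gu\,\d\m\leq\Theta(u)$ for all $u$.

For $u\in\mathcal N$ the choice $q=0$ is admissible, so $G$ annihilates $\mathcal N$. In $L^2(\m)$ the orthogonal complement of the gradients of bounded functions is $\mathcal N\cap L^2(\m)$. Thus $G$ is an $L^2$-limit of gradients, and $G=\nabla g$ by Lemma \ref{lemclosed}.

For $u=q\geq0$ we get $\int Gq\,\d\m+\Phi(q)\leq0$. Insert $q=\1_{\mathcal E}\,\e^{V+G}/\sum_s\e^{V+G}$, where $\mathcal E\subset\Omega_0$ is measurable. This gives $\int_{\mathcal E}\log\sum_s\e^{V+G}\,\d\P_0\leq0$, and \eqref{super} follows.
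\end{proof}

Truncating $g$ and using dominated convergence, we also see that
\begin{equation}\label{gradzero}
\langle\nabla g,\mu\rangle=0\qquad\mbox{for all }g\in\mathcal G\mbox{ and }\mu\in\Mcal_1^\star.
\end{equation}
By \eqref{gradzero} and Jensen's inequality, the essential supremum in Theorem \ref{thmmgf} is at least $\overline H(f)$ for every $g\in\mathcal G$. Proposition \ref{propcorr}, applied to $V=f+\log\pi-\overline H(f)$, provides a $g$ which attains this value. This proves the second equality in Theorem \ref{thmmgf}.

\section{Concatenation of paths}\label{sec:concat}

In this section $V\colon\Omega\times S\to\R$ is bounded and measurable. We assume that, for some $b\geq1$, it depends only on the marks in $B_b$ and the edges with both ends in $B_b$. For a nearest neighbor path $\gamma=(x_0,\dots,x_j)$ we write $|\gamma|=j$ and
$$
V(\gamma)=V(\omega,\gamma)=\sum_{i=0}^{j-1}V(\tau_{x_i}\omega,x_i^{-1}x_{i+1}),\qquad W(\gamma)=\bigcup_{i=0}^jx_iB_b.
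$$
The {\it weight} of $\gamma$ is $\e^{V(\gamma)}$. Its {\it word} is its sequence of steps, and its {\it displacement} is $\bar\gamma=x_0^{-1}x_j$. We assume that $\P_0$-almost surely, for all $x\in\mathcal C$ and $j\geq1$,
\begin{equation}\label{loops}
\mbox{the open paths of length $j$ from $x$ to $x$ have total weight at most $1$.}
\end{equation}
From now on $C$ and $c$ are positive constants. They may depend on the model, on $V$ and its corrector, and on $D$.

\subsection{Labels and thin paths.}

Random labels will let us replace a large family of paths by a single path, as in the familiar Gumbel-max trick. Give every finite path $\gamma$ an independent uniform label $U_\gamma\in(0,1)$, and define its {\it score} by $\score(\gamma)=V(\gamma)-\log U_\gamma$. We keep the symbol $\P$ for all enlarged spaces. Then
\begin{equation}\label{label}
\P\big(\score(\gamma)\geq a\,\big|\,\omega\big)=\min\big\{1,\e^{V(\gamma)-a}\big\}.
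\end{equation}
The mark at $x$ and the labels of all paths starting at $x$ are treated as one coordinate. The {\it coordinates in} a set $W\subset\Gamma$ are those of its vertices and those of the edges with both ends in $W$.

A path is {\it $n$-thin} if $x_i\neq x_j$ whenever $|i-j|>\sqrt n$. Such a path visits no vertex more than $2\sqrt n$ times. Hence
\begin{equation}\label{damage}
\mbox{opening $r$ edges changes the score of an $n$-thin path by at most $Cr\sqrt n$.}
\end{equation}

\begin{lemma}\label{lemthin}
The following holds for all large $n$, all $n'\leq n$, $T\subset\Gamma$, $a\in\R$, and $\P_0$-almost every $\omega$. Suppose that the open paths from $o$ to $T$ with at most $n'$ steps have total weight at least $\e^a$. Then, with conditional probability at least $1/2$, one of them is $n$-thin and has score at least $a-n^{3/5}$.
\end{lemma}
\begin{proof}
Erase loops longer than $\sqrt n$ one at a time, by a fixed rule, until the path is $n$-thin. Let $z_j$ be the total weight of the paths in question which need $j$ erasures. Then $z_j=0$ for $j\geq\sqrt n$. An erased loop has at most $n^2$ possible positions and lengths, so \eqref{loops} gives $z_{j+1}\leq n^2z_j$. Hence $z_0\geq\exp(a-n^{3/5})$ for large $n$. By \eqref{label} and the independence of the labels, the probability in the lemma is at least $1-\e^{-1}$.
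\end{proof}

\subsection{Finding paths near prescribed points.}

A {\it pattern of size $n$} is a shift-invariant property of paths $\gamma$ with $|\gamma|\leq n$ which is determined by the coordinates in $W(\gamma)$. Its {\it density} is the probability that some path from $o$ has the property. Fix an enumeration of all words. Let $\sigma_x$ be the first word which has the property when it is started at $x$, if there is one. The {\it word law} of the pattern is the law of $\sigma_o$, given that $\sigma_o$ exists.

An {\it $r$-connector} is a pair $(x,c)$ with $x\in\Gamma$ and $c\in(S\cup\{o\})^r$. It traces a path with at most $r$ steps from $x$ to $x\bar c$, where $\bar c$ is the product of the letters of $c$. This path need not be open.

Given $m$ patterns, a tuple of words $(c_1,\sigma_1,\dots,c_m,\sigma_m)$ defines a path from $o$ by concatenation. We call the tuple {\it realized} if, for each $i$, the piece $\sigma_i$ of this path has the $i$-th property. The {\it reference law} makes all entries independent, with $c_i$ uniform on $(S\cup\{o\})^r$ and with $\sigma_i$ distributed by the $i$-th word law. The next lemma shows that geometric constraints only have to be checked under the reference law.

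\begin{lemma}\label{lemhit}
Fix $m\geq1$ and $\beta>0$, and let $n\geq n_0(m,\beta)$. Consider $m$ patterns of size $n$ with densities at least $\alpha$. Let $r\leq n$ satisfy $\alpha^3\rho^{-2r}\geq n^3$. If a set $\mathcal A$ of tuples has reference probability at least $\beta$, then with probability at least $1-\e^{-n}$ some tuple in $\mathcal A$ is realized.
\end{lemma}
\begin{proof}
{\bf Step 1: One pattern.} Let $m=1$, put $a=\alpha\beta$, and let $\mathcal E'$ be the event that no pair in $\mathcal A$ is realized. We show that
\begin{equation}\label{onestep}
\P(\mathcal E')\leq\frac4a\exp\big(-c\,a^3\rho^{-2r}/n\big).
\end{equation}
Let $h$ be the fraction of the words $c_1$ for which $\sigma_{\bar c_1}$ exists and $(c_1,\sigma_{\bar c_1})\in\mathcal A$. By stationarity $\E h\geq a$, and so $\P(h\geq a/2)\geq a/2$.

Put $H(x,y)=1$ if $\sigma_x$ exists and $y\in W(\gamma)$, where $\gamma$ is the path $\sigma_x$ started at $x$. Put $H(x,y)=0$ otherwise, and let $w(y)=(\mathsf p^rH)(o,y)$. Lemma \ref{lemmtp} gives $\E\|w\|_2^2\leq Cn\rho^{2r}$. Therefore the event
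$$
\mathcal E=\big\{h\geq a/2,\ \|w\|_2^2\leq4Cn\rho^{2r}/a\big\}
$$
has probability at least $a/4$.

Fix a configuration in $\mathcal E$. Give the vertex $y$ the weight $w(y)$, and give each edge the weight of one of its ends. The squares of these weights sum to at most $(d+1)\|w\|_2^2$. In a configuration from $\mathcal E'$, every path $\gamma$ counted by $h$ has lost the property, so some coordinate in $W(\gamma)$ has changed. Hence the changed coordinates have total weight at least $h\geq a/2$. Now \eqref{onestep} follows from \eqref{talagrand}.

{\bf Step 2: Iteration.} Call $(c_1,\sigma_1,\dots,c_i,\sigma_i)$ {\it promising} if, given these entries, $\mathcal A$ has reference probability at least $2^{-i}\beta$. The empty tuple is promising, and a promising tuple with $i=m$ belongs to $\mathcal A$. If $i<m$, the pairs which extend a promising tuple to a promising one have reference probability at least $2^{-i-1}\beta$.

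Apply \eqref{onestep} to this set of pairs, with $a=2^{-m}\alpha\beta$, at the endpoint of each promising tuple. There are at most $\e^{Cmn}$ such tuples, and $\alpha\geq\rho^n$. So, outside an event of probability at most
$$
\e^{Cmn}\,2^{m+2}\beta^{-1}\rho^{-n}\exp\big(-c\,8^{-m}\beta^3n^2\big)\leq\e^{-n},
$$
every realized promising tuple with $i<m$ has a realized promising extension.
\end{proof}

\subsection{Opening connectors.}\label{sec:refresh}

We open connectors by a resampling which preserves $\P$. Fix $r$ and $\delta\in(0,1)$. Declare each $r$-connector {\it active}, independently, with probability $\delta(d+1)^{-r}$. Let $\tilde\omega$ be an independent bond percolation with parameter $p$. Define $\omega'$ to equal $\tilde\omega$ on the edges traversed by active connectors, and to equal $\omega$ elsewhere. Marks and labels are not changed. We call $\omega'$ the {\it $(r,\delta)$-refreshment} of $\omega$. The pair $(\omega,\omega')$ is exchangeable.

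A connector is {\it on} if it is active and all its edges are open in $\tilde\omega$. In that case it is open in $\omega'$. Any $j$ given connectors are all on with probability at least $\lambda^j$, where
$$
\lambda=\delta\,\big(p/(d+1)\big)^r.
$$
For connectors whose starting points are more than $2r$ apart, being on depends on disjoint sets of variables.

Suppose that finitely many connectors have been designated. A path $\gamma$ is {\it disturbed} if some other active connector traverses an edge in $W(\gamma)$. The expected number of active connectors through a given edge is at most $2r\delta$. Hence
\begin{equation}\label{disturb}
\P\big(\gamma\mbox{ is disturbed}\,\big|\,\mbox{the designated connectors are on}\big)\leq Cr\delta\,(|\gamma|+1).
\end{equation}
If the designated connectors are on and $\gamma$ is not disturbed, then within $W(\gamma)$ we obtain $\omega'$ from $\omega$ just by opening the designated connectors.

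\section{The upper bound: proofs of Theorem \ref{thmmgf} and Theorem \ref{thm2}}\label{sec:ub}

Call $V$ {\it elementary} if it depends on finitely many coordinates, and on each mark only through a finite Borel partition of $A$. Let $Z_n$ be the total weight of the open paths from $o$ with at most $n$ steps. The following result takes the place of the sub-linear growth of correctors.

\begin{theorem}\label{thmkey}
Let $V$ be elementary, and suppose that \eqref{super} holds for some $g\in\mathcal G$. Then $\limsup_n\frac1n\log Z_n\leq0$, $\P_0$-almost surely.
\end{theorem}

We fix such $V$ and $g$. Iterating \eqref{super} gives, $\P_0$-almost surely, for all $x\in\mathcal C$ and $j\geq0$,
\begin{equation}\label{iterate}
\sum_{\gamma\ {\rm open\ from}\ x,\ |\gamma|=j}\exp\big\{V(\gamma)+g(\tau_{x\bar\gamma}\omega)-g(\tau_x\omega)\big\}\leq1.
\end{equation}
In particular \eqref{loops} holds, and Section \ref{sec:concat} applies.

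\subsection{Paths with two nearly typical ends.}

For equivariant weights $Q(\gamma)=Q_\omega(\gamma)\geq0$ on paths we put
$$
q(x,y)=\sum_{\gamma\ {\rm from}\ x\ {\rm to}\ y}Q(\gamma),\qquad\phi_0(\omega)=\sum_yq(o,y),\qquad\phi_1(\omega)=\sum_xq(x,o).
$$

\begin{prop}\label{propends}
Suppose that the conclusion of Theorem \ref{thmkey} fails. Then there is $\kappa>0$ with the following property. For every $\eps>0$ and infinitely many $N$ there are equivariant weights $Q$ such that:
\begin{itemize}
\item[(i)] $Q$ is supported on open paths which have at most $2N$ steps and visit no vertex more than $N^{2/3}$ times;
\item[(ii)] $Q(\gamma)\leq\exp\{V(\gamma)-\kappa N/2\}$;
\item[(iii)] $\E\phi_i=1$ and $\E\phi_i^2\leq\e^{\eps N}$ for $i=0,1$.
\end{itemize}
\end{prop}
\begin{proof}
By the Borel--Cantelli lemma there is $\kappa>0$ such that $\P(\Omega_0\cap\{Z_n\geq\e^{3\kappa n}\})\geq n^{-2}$ for infinitely many $n$. We consider only large $n$ of this kind, and put $r=\lceil\log^2n\rceil$.

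A {\it block} is an open $n$-thin path with at most $n$ steps and score at least $\kappa n$. An {\it $m$-chain} is an open path which can be written as $u_1\cdots u_m$ with $u_i=\eta_i\gamma_i$, where $|\eta_i|\leq r$, the $\gamma_i$ are distinct blocks, and
\begin{equation}\label{apart}
W(u_i)\cap W(u_j)=\emptyset\qquad\mbox{if }|i-j|\geq2.
\end{equation}
Let $\xi_m$ be the number of $y$ for which there is an $m$-chain from $o$ to $y$. Let $\xi_m^*$ be the number of $x$ for which there is one from $x$ to $o$. By mass transport they have the same mean $\chi_m$. We put $\chi_0=1$.

{\bf Step 1: Chains exist.} We claim that for every fixed $m$ and all large $n$,
\begin{equation}\label{chilower}
\chi_m\geq\exp(-Cm\log^2n).
\end{equation}
Consider the pattern ``block with score at least $2\kappa n$''. By Lemma \ref{lemthin} its density is at least $n^{-3}$. Take $m$ copies of it. Let $\mathcal A$ consist of the tuples for which the pieces $\sigma_i$ have distinct starting points and the pieces $u_i=c_i\sigma_i$ satisfy \eqref{apart}.

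Let $j\geq i+2$, and condition on all entries except $c_{i+1}$. The position of a vertex of $u_j$ relative to a vertex of $u_i$ then has the form $x\bar c_{i+1}y$, with $x$ and $y$ fixed. It lies in $B_{2b}$ with probability at most $|B_{2b}|\rho^r$. Similarly, two starting points coincide with probability at most $\rho^r$. So $\mathcal A$ has reference probability at least $1-Cm^2n^2\rho^r\geq1/2$. By Lemma \ref{lemhit}, some tuple in $\mathcal A$ is realized with probability at least $1/2$.

Choose such a tuple and pass to the $(r,n^{-6})$-refreshment. By \eqref{disturb}, with conditional probability at least $\lambda^m/2$ the $m$ connectors of the tuple are on and its path is not disturbed. By \eqref{damage} this path is then an $m$-chain in $\omega'$. Since $\omega'$ has law $\P$, we obtain \eqref{chilower}.

{\bf Step 2: A tree graph inequality.} We claim that
\begin{equation}\label{tree}
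\max\big\{\E\xi_m^2,\ \E(\xi_m^*)^2\big\}\leq|B_{3n}|^2\sum_{i,j=1}^m\chi_{i-1}\,\chi_{m-i}\,\chi_{m-j}.
\end{equation}
Let $u$ and $u'$ be $m$-chains from $o$ to $y$ and from $o$ to $y'$. Let $j$ be the largest index such that $W(u'_j)$ meets $W(u)$, and choose $i$ such that it meets $W(u_i)$. Consider the three chains, possibly of length zero,
$$
u_1\cdots u_{i-1},\qquad u_{i+1}\cdots u_m,\qquad u'_{j+1}\cdots u'_m.
$$
They run from $o$ to some $z$, from some $z'$ to $y$, and from some $z''$ to $y'$, where $z',z''\in zB_{3n}$. By \eqref{apart} and the choice of $j$, they are witnessed by disjoint sets of coordinates.

As $V$ is elementary, the events involved depend on finitely many coordinates, each through a finite partition. So Reimer's inequality applies. Summing over $y$ and $y'$, then over $z'$ and $z''$, and finally over $z$, $i$ and $j$ gives the bound on $\E\xi_m^2$. For $\xi_m^*$ we argue in the same way from the common endpoint, taking the smallest $j$.

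{\bf Step 3: The choice of $m$.} Pass to a subsequence of $n$ along which $a_j=\lim\frac1n\log\chi_j$ exists for every $j$. By \eqref{chilower} and the bound $\chi_j\leq|B_{2jn}|$, this is possible and $0\leq a_j\leq Cj$. Let $a=\limsup_ja_j/j\geq0$.

Given $\eps$, there is $C_\eps$ with $a_j\leq(a+\eps/8)j+C_\eps$ for all $j$. There are also arbitrarily large $m$ with $a_m\geq(a-\eps/8)m$. The three indices in \eqref{tree} sum to at most $2m$. So, for a large enough $m$ of this kind,
\begin{equation}\label{ratio}
\limsup_n\frac1n\log\frac{\max\{\E\xi_m^2,\E(\xi_m^*)^2\}}{\chi_m^2}\leq C+3C_\eps+\frac{\eps m}2<\eps m.
\end{equation}
We fix this $m$ and put $N=mn$.

{\bf Step 4: The weights.} For every pair of vertices joined by an $m$-chain, select the chain whose word comes first. Put
$$
Q_\omega(\gamma)=\chi_m^{-1}\,\P(\gamma\mbox{ is selected}\,|\,\omega).
$$
A chain has at most $2N$ steps and visits no vertex more than $3m\sqrt n$ times, which gives (i). We have $\phi_0=\E(\xi_m|\omega)/\chi_m$ and $\phi_1=\E(\xi_m^*|\omega)/\chi_m$, so (iii) follows from \eqref{ratio}. A path has at most $(2N)^{2m}$ decompositions as a chain, and distinct blocks have independent labels. So \eqref{label} gives
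$$
Q(\gamma)\leq\chi_m^{-1}(2N)^{2m}\exp\big\{V(\gamma)+mr\|V\|_\infty-\kappa N\big\}.
$$
Together with \eqref{chilower}, this proves (ii) for large $n$.
\end{proof}

\subsection{Removing the boundary term.}

\begin{proof}[Proof of Theorem \ref{thmkey}]
Suppose that the conclusion fails. Take $\kappa$ and $Q$ from Proposition \ref{propends}, for an $\eps\in(0,1)$ to be chosen at the end. All limits below are for $N\to\infty$, and no constant depends on $\eps$.

{\bf Step 1: Extending both ends.} Put $R=\lceil\eps N/\log(1/\rho)\rceil$, so that $\rho^R\leq\e^{-\eps N}$. Let $\omega'$ be the $(R,N^{-6})$-refreshment. Then $\lambda\geq\e^{-C\eps N}$ for large $N$. Choose $t=\lceil C'\eps N\rceil$ with $C'$ so large that
\begin{equation}\label{tchoice}
\lambda^{-2}\,|B_{2R}|\,\rho_1^{2t}\,\e^{\eps N}\longrightarrow0.
\end{equation}
For a path $\gamma$ from $x_0=o$ to $x_1$ and words $c_0,c_1\in(S\cup\{o\})^R$, let $O$ be the event that the connectors $(x_0,c_0)$ and $(x_1,c_1)$ are on. Define a measure $\mathbf M$, on the environment, the refreshment and the variables of summation, by
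\begin{equation}\label{defM}
\int\Psi\,\d\mathbf M=\E\sum_{\gamma,c_0,c_1,v_0,v_1}\frac{Q(\gamma)}{(d+1)^{2R}}\;k_t(x_0\bar c_0,v_0)\,k_t(x_1\bar c_1,v_1)\,\frac{\1_O}{\P(O)}\;\Psi.
\end{equation}
Here $Q$ and the kernel $k_t$ of Lemma \ref{lemkernel} are evaluated at $\omega$. The total mass of $\mathbf M$ is
$$
\E\sum_yq(o,y)\,\mathsf P^R\psi(\omega)\,\mathsf P^R\psi(\tau_y\omega).
$$
By mass transport it differs from $\bar\psi^2$ by at most $\sum_{i=0,1}\E[\phi_i\,|\mathsf P^R\psi-\bar\psi|]$. By (iii) and \eqref{gap} this is at most $2\e^{\eps N/2}\rho^R$. So the total mass tends to $\bar\psi^2$.

{\bf Step 2: The new ends are typical.} Choose $K$ so large that $Y=\Omega_0\cap\{|g|\leq K\}$ satisfies $\P(\Omega_0\setminus Y)^{1/2}\leq\bar\psi^2/8$. We claim that
\begin{equation}\label{typical}
\limsup\mathbf M(\tau_{v_i}\omega'\notin Y)\leq\bar\psi^2/8,\qquad i=0,1.
\end{equation}
The reason is that, seen from $v_i$, the two connectors have too many possible positions to be noticed.

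Take $i=0$. We bound the sum over $v_1$ by one and move $v_0$ to $o$ by mass transport. This gives
\begin{equation}\label{reroot}
\mathbf M(\tau_{v_0}\omega'\notin Y)\leq\E\big[L\,\1\{\omega\in\Omega_0,\ \omega'\notin Y\}\big],
\end{equation}
where
$$
L=\sum_{x_0,x_1,c_0,c_1}\frac{k_t(o,x_0\bar c_0)\,q(x_0,x_1)}{(d+1)^{2R}}\,\frac{\1_O}{\P(O)}.
$$
We have $\E(L|\omega)=\sum_zk_t(o,z)\,\mathsf P^R\phi_0(\tau_z\omega)$. The rows and columns of $k_t$ sum to at most one. So the Cauchy--Schwarz inequality, mass transport and \eqref{gap} give
$$
\E\big[\E(L|\omega)^2\big]\leq\E\big[(\mathsf P^R\phi_0)^2\big]\leq1+\rho^{2R}\e^{\eps N}.
$$

Two of the variables $\1_O/\P(O)$ are independent, unless one of the points $x_0,x_1$ of the first is within distance $2R$ of one of those of the second. In any case their covariance is at most $\lambda^{-2}$. Put $H(x,y)=q(x,y)+\phi_0(\tau_x\omega)\1\{x=y\}$. Then $(k_t\mathsf p^RH)(o,y)$ is the sum of the coefficients in $L$ with $x_0=y$, plus the sum of those with $x_1=y$. Therefore
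$$
\operatorname{Var}(L|\omega)\leq\lambda^{-2}|B_{2R}|\sum_y(k_t\mathsf p^RH)(o,y)^2.
$$
Since $\sum_yH(o,y)^2\leq4\phi_0^2$, Lemma \ref{lemmtp} bounds the mean of the last sum by $4\rho_1^{2t}\e^{\eps N}$. By \eqref{tchoice} we conclude that $\limsup\E L^2\leq1$.

Both $\omega$ and $\omega'$ have law $\P$, and a given edge is refreshed with probability tending to zero. Approximating $Y$ by cylinder sets, we get $\P(\omega\in Y,\,\omega'\notin Y)\to0$. Now \eqref{typical} for $i=0$ follows from \eqref{reroot} and the Cauchy--Schwarz inequality. For $i=1$ replace $q$ by its transpose and $\phi_0$ by $\phi_1$.

{\bf Step 3: The weight is almost unchanged.} For $i=0,1$ choose, by a fixed rule, an $\omega$-open path with at most $t$ steps from $x_i\bar c_i$ to $v_i$. By \eqref{disturb}, the event that $\gamma$ or one of these two paths is disturbed has $\mathbf M$-measure tending to zero.

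Let $\ell(x)$ be the number of visits of $\gamma$ to $x$. By (i) we have $\|\ell\|_2\leq CN^{5/6}$. Opening the two connectors changes $V(\gamma)$, and the average over $c_0$ and $c_1$ of the size of this change is at most
$$
C\sum_{i=0,1}\ \sum_{j=0}^R\ \sum_x\ell(x)\sum_{y\in xB_b}\mathsf p^j(x_i,y)\leq C\|\ell\|_2\sum_{j\geq0}\rho^j\leq CN^{5/6}.
$$
By Markov's inequality, the event that the change exceeds $\eps N$ has $\mathbf M$-measure tending to zero.

{\bf Step 4: Conclusion.} By Steps 1 to 3, for large $N$ there is a set of $\mathbf M$-measure at least $\bar\psi^2/2$ on which the following hold:
\begin{itemize}
\item $\gamma$ is open in $\omega'$, and $V(\omega,\gamma)\leq V(\omega',\gamma)+\eps N$;
\item for $i=0,1$ the vertex $x_i$ is within $R+t$ open steps of $v_i$ in $\omega'$, and $\tau_{v_i}\omega'\in Y$.
\end{itemize}
On this set $\omega'\in\Omega_0$ and $|g(\tau_{x_i}\omega')|\leq K+\|\nabla g\|_\infty(R+t)\leq C\eps N$. We now bound its measure from above, using \eqref{defM}, property (ii), the inequality $\P(O)\geq\lambda^2$, and finally \eqref{iterate} for $\omega'$:
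$$
\begin{aligned}
\frac{\bar\psi^2}2&\leq\lambda^{-2}\,\e^{-\kappa N/2+C\eps N}\ \E\bigg[\1_{\Omega_0}(\omega')\sum_{\gamma}\e^{V(\omega',\gamma)+g(\tau_{\bar\gamma}\omega')-g(\omega')}\bigg]\\
&\leq(2N+1)\,\lambda^{-2}\,\e^{-\kappa N/2+C\eps N}.
\end{aligned}
$$
The sum runs over the $\omega'$-open paths from $o$ with at most $2N$ steps. Since $\lambda\geq\e^{-C\eps N}$, the right side tends to zero if $\eps$ is small enough. This is a contradiction.
\end{proof}

\subsection{Large deviation bounds for the environment.}

\begin{proof}[Proof of Theorem \ref{thmmgf}]
In view of Lemma \ref{lemlb} and Section \ref{sec:corr}, only the upper bound on the limit remains. Let $\eps>0$. By uniform continuity there is an elementary $V_0$ within $\eps$ of $f+\log\pi$ on $\Xcal$. The function $V=V_0-\overline H(f)-\eps$ satisfies the hypothesis of Proposition \ref{propcorr}, and hence that of Theorem \ref{thmkey}. Since
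$$
E^\omega\big[\e^{n\langle f,\mathcal L_n\rangle}\big]\leq\e^{n(\overline H(f)+2\eps)}Z_n,
$$
the upper limit is almost surely at most $\overline H(f)+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound is Lemma \ref{lemlb}. The space $C(\Xcal)$ is separable, and the quantities in Theorem \ref{thmmgf} are $1$-Lipschitz in $f$. So that theorem holds for all $f$ outside a single null set. As $\Mcal_1(\Xcal)$ is compact, the upper bound follows from \cite[Theorem 4.5.3]{DZ98}.
\end{proof}

\section{Large deviation bounds for the distance}\label{sec:dist}

Let $p_j^\omega(x,y)$ denote the $j$-step transition probabilities of the walk. By supermultiplicativity, $\mathfrak r=\lim_jp^\omega_{2j}(x,x)^{1/2j}\in(0,1]$ exists and $p^\omega_j(x,x)\leq\mathfrak r^j$. The limit is the same for all $x\in\mathcal C$, so it is $\P_0$-almost surely constant by \eqref{erg}. In this section $V=\log(\pi/\mathfrak r)$ on open edges and $V=0$ on closed ones. Then \eqref{loops} holds.

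Subadditivity gives
\begin{equation}\label{lip}
|D(yxz)-D(x)|\leq C\big(1+\dist(o,y)+\dist(o,z)\big).
\end{equation}
Let $Z_n(u,\theta)$ be the total weight of the open paths $\gamma$ from $o$ with $|\gamma|\leq n$ and $|D(\bar\gamma)-u|\leq\theta$. Put
$$
\mathcal E_n(u,a,\theta)=\Omega_0\cap\big\{Z_n(u,\theta)\geq\e^{a-\theta}\big\}.
$$
This event increases with $n$ and with $\theta$. Recall the event $\mathcal F_N$ from \eqref{growth}.

\subsection{Approximate additivity.}

\begin{prop}\label{propglue}
There is $N_0$ such that the following holds whenever $N=n_1+n_2\geq N_0$. If $\P(\mathcal E_{n_i}(u_i,a_i,\theta_i))\geq N^{-2}$ for $i=1,2$, then
$$
\P\Big(\mathcal F_N\setminus\mathcal E_N\big(u_1+u_2,\ a_1+a_2,\ \theta_1+\theta_2+N^{2/3}\big)\Big)\leq N^{-2}.
$$
\end{prop}
\begin{proof}
Write $u=u_1+u_2$, $a=a_1+a_2$, $\theta=\theta_1+\theta_2$ and $w=N^{3/5}$. For $j=2,3$, a {\it $j$-link} is an open path $\gamma=\eta_1\gamma_1\eta_2\gamma_2$ such that $\gamma_1$ and $\gamma_2$ are distinct and $N$-thin, and
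$$
|\gamma_i|\leq n_i,\qquad\score(\gamma_i)\geq a_i-\theta_i-jw,\qquad|\eta_1|+|\eta_2|\leq jw,\qquad|D(\bar\gamma)-u|\leq\theta+jw.
$$
Being a $j$-link is a pattern of size $2N$.

{\bf Step 1: Links exist.} For $i=1,2$ consider the pattern of open $N$-thin paths $\gamma$ with $|\gamma|\leq n_i$, $|D(\bar\gamma)-u_i|\leq\theta_i$ and $\score(\gamma)\geq a_i-\theta_i-w$. By Lemma \ref{lemthin} its density is at least $N^{-3}$. Put $r=\lceil\log^2N\rceil$, and let $\mathcal A$ be the set of tuples with $\bar\sigma_1\bar c_2\neq o$ and
$$
\big|D(\bar c_1\bar\sigma_1\bar c_2\bar\sigma_2)-D(\bar\sigma_1)-D(\bar\sigma_2)\big|\leq w.
$$
Choose $l$ with $F\subset B_l$, and condition on everything except the last $l$ letters of $c_2$. By \eqref{align} and \eqref{lip}, at least one choice of these letters satisfies the last inequality. So $\mathcal A$ has reference probability at least $(d+1)^{-l}-\rho^r$.

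By Lemma \ref{lemhit}, some tuple in $\mathcal A$ is realized with probability at least $1/2$. In the $(r,N^{-6})$-refreshment, with conditional probability at least $\lambda^2/2$, its two connectors are on and its path is not disturbed. By \eqref{damage} the path is then a $2$-link in $\omega'$. Thus $2$-links have density at least $\exp(-C\log^2N)$.

{\bf Step 2: Reaching a link from the origin.} Put $r'=\lceil\log^3N\rceil$, and apply Lemma \ref{lemhit} with $m=1$ at every $x\in B_{\sqrt N}$. Outside an event of probability $\e^{-N}$, each such $x$ has an $r'$-connector which leads to the start of a $2$-link. Suppose that this holds and that $\mathcal F_N$ occurs. We can then list at least $\e^{N^{1/3}}/|B_{2r'}|$ vertices which lie within $\sqrt N$ open steps of $o$ and are more than $2r'$ apart. We fix one such connector for each of them.

In the $(r',N^{-6})$-refreshment these connectors are on independently, each with probability at least $\exp(-C\log^3N)$. So one of them is on, except with probability $\e^{-N}$. Designate the first one that is on. Follow an open path with at most $\sqrt N$ steps from $o$ to its starting point, then the connector, and then its $2$-link.

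Conditioning on which connector is first does not raise the probability that any other connector is active. So, as in \eqref{disturb}, this path is disturbed with probability at most $Cr'N^{-5}$. If it is not disturbed, it is a $3$-link in $\omega'$ by \eqref{damage} and \eqref{lip}.

Let $\mathcal H$ be the event that a $3$-link starts at $o$. We have shown that $\P(\omega\in\mathcal F_N,\,\omega'\notin\mathcal H)\leq N^{-4}$. By exchangeability, and by \eqref{disturb} with no designated connector,
$$
\P(\omega'\in\mathcal H,\ \omega\notin\mathcal H)=\P(\omega\in\mathcal H,\ \omega'\notin\mathcal H)\leq N^{-4}.
$$
Hence $\P(\mathcal F_N\setminus\mathcal H)\leq2N^{-4}$.

{\bf Step 3: Removing the labels.} We sum \eqref{label} over all paths and their decompositions, and then cut each path off after $N$ steps. The discarded continuations of a given path have total weight at most $\e^{Cw}$. Using \eqref{lip}, we get
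$$
\P(\mathcal H\,|\,\omega)\leq(2N)^3\,\e^{-a+\theta+Cw}\,Z_{N+3w}(u,\theta+3w)\leq\e^{-a+\theta+C'w}\,Z_N(u,\theta+C'w).
$$
On $\Omega_0\setminus\mathcal E_N(u,a,\theta+N^{2/3})$ the right side is at most $\exp(C'w-N^{2/3})\leq1/2$. So the probability in the proposition is at most $2\,\P(\mathcal F_N\setminus\mathcal H)\leq N^{-2}$.
\end{proof}

\subsection{The rate function.}

Let $\mathcal D$ be the set of $(v,h)\in\R^2$ such that, for every $\eps>0$,
\begin{equation}\label{defD}
\P\big(\mathcal E_n(nv,nh,\eps n)\big)\geq n^{-2}\qquad\mbox{for infinitely many }n.
\end{equation}
This set is closed, and it is stable under decreasing $h$.

\begin{lemma}\label{lemD}
Let $(v,h)\in\mathcal D$ and $\eps>0$. Then $\P_0$-almost surely $\mathcal E_N(Nv,Nh,3\eps N)$ occurs for all large $N$. Moreover, $\mathcal D$ is convex.
\end{lemma}
\begin{proof}
Choose $n\geq N_0$ as in \eqref{defD}. Take it so large that $5n^{-1/3}\leq\eps$ and that $\P(\mathcal F_N)\geq2N^{-2}$ for all $N\geq n$. Put
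$$
\theta_j=\eps jn+5n^{2/3}\big(j-j^{2/3}\big)\leq2\eps jn.
$$
Let $j\geq2$, $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$. Since $j_1\geq j/3$, concavity gives $j_1^{2/3}+j_2^{2/3}\geq\frac65j^{2/3}$. Hence $\theta_{j_1}+\theta_{j_2}+(jn)^{2/3}\leq\theta_j$. By induction on $j$, Proposition \ref{propglue} gives, for all $j\geq2$,
$$
\P\big(\mathcal F_{jn}\setminus\mathcal E_{jn}(jnv,jnh,\theta_j)\big)\leq(jn)^{-2}\quad\mbox{and}\quad\P\big(\mathcal E_{jn}(jnv,jnh,\theta_j)\big)\geq(jn)^{-2}.
$$
By the Borel--Cantelli lemma and \eqref{growth}, $\P_0$-almost surely $\mathcal E_{jn}(jnv,jnh,\theta_j)$ occurs for all large $j$. For $j=\lfloor N/n\rfloor$ and large $N$ this event is contained in $\mathcal E_N(Nv,Nh,3\eps N)$. This proves the first claim.

In particular, the inequality in \eqref{defD} holds for all large $n$. Proposition \ref{propglue} with $n_1=n_2$ now shows that $\mathcal D$ contains the midpoint of any two of its points. As $\mathcal D$ is closed, it is convex.
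\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
With the convention $\sup\emptyset=-\infty$, put
$$
J(v)=-\log\mathfrak r-\sup\{h\colon(v,h)\in\mathcal D\}.
$$
This function is convex and lower semicontinuous, because $\mathcal D$ is convex and closed. It is nonnegative, because $Z_n(u,\theta)\leq(n+1)\mathfrak r^{-n}$. By \eqref{lip}, the variables $D(X_n)/n$ stay in a compact interval, and $J$ is infinite outside that interval.

{\bf Upper bound.} Let $(v,h)\notin\mathcal D$. By the Borel--Cantelli lemma there is a deterministic $\eps>0$ such that $\P_0$-almost surely, for all large $n$,
$$
P^\omega\big(|D(X_n)/n-v|<\eps\big)\leq\mathfrak r^nZ_n(nv,\eps n)\leq\mathfrak r^n\e^{nh}.
$$
For each rational $h$, countably many of these intervals cover $\{v\colon(v,h)\notin\mathcal D\}$. We discard the corresponding null sets. If $\mathcal K$ is compact and $h$ is rational with $h+\log\mathfrak r>-\inf_{\mathcal K}J$, then finitely many of the intervals for $h$ cover $\mathcal K$. The upper bound follows.

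{\bf Lower bound.} Let $(v,h)\in\mathcal D$ and $\eps>0$. By Lemma \ref{lemD}, almost surely for every large $n$ there is $j\leq n$ with
$$
P^\omega\big(|D(X_j)-nv|\leq3\eps n\big)\geq(n+1)^{-1}\,\mathfrak r^j\,\e^{n(h-3\eps)}.
$$
Let the walk first return to $o$ at time $2i$, where $i=\lfloor(n-j)/2\rfloor$. This has probability at least $c(\omega,\eps)\,(\mathfrak r\e^{-\eps})^{2i}$. Then let it perform the $j$ steps above, and one further step if $n-j$ is odd. By \eqref{lip} we obtain
$$
\liminf_{n\to\infty}\frac1n\log P^\omega\big(|D(X_n)/n-v|<4\eps\big)\geq\log\mathfrak r+h-4\eps.
$$
We apply this to rational $\eps$ and to a countable dense subset of $\mathcal D$. This gives the lower bound for all open sets outside a single null set.
\end{proof}

\end{document}
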